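\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The Lempert theorem and finite quotients]{The Lempert theorem and finite quotients of bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tetrablock is the quotient of a Cartan domain by a group of order two, and its Lempert function is known to equal its Carath\'eodory distance. We decide whether this equality holds on $\Omega/G$ for every bounded symmetric domain $\Omega$ and every finite group $G$ of automorphisms, up to four explicit quotients of the two-dimensional ball. If that ball is not a factor of $\Omega$, the equality holds exactly when $\Omega/G$ is a product of convex domains and members of the Ghosh--Zwonek family, which begins with the symmetrized bidisc and the tetrablock.
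\end{abstract}

\maketitle

\section{Introduction and main results}

This paper takes up a theorem of Edigarian, Kosi\'nski and Zwonek \cite{EKZ}, who answered a question from \cite{AWY} by showing that the tetrablock $\EE$ has the \emph{Lempert property}: its Carath\'eodory distance $c_\EE$ equals its Lempert function $\tilde k_\EE$. The same is true of convex domains \cite{Lem} and of the symmetrized bidisc $\GG_2$ (see \cite{AY}, \cite{Cos}). Neither $\EE$ nor $\GG_2$ is biholomorphic to a convex domain.

Both are quotients of bounded symmetric domains. Let $\DD$ be the unit disc, $\BB_n$ the Euclidean ball and
$$L_n:=\{z\in\BB_n:\ 2|z|^2<1+|z_1^2+\dots+z_n^2|^2\}$$
the Lie ball. Ghosh and Zwonek \cite{GZ} listed the $2$-proper images of Cartan domains and were led to the domains
$$\LL_n:=\{(z_1^2,z_2,\dots,z_n):z\in L_n\},\qquad n\geq2.$$
Here $\LL_2\simeq\GG_2$ and $\LL_3\simeq\EE$. Edigarian \cite{Edi1} extended the theorem of \cite{EKZ} to all $\LL_n$. On the other hand, Nikolov, Pflug and Zwonek \cite{NPZ} proved that the Lempert property fails for $\GG_n=\DD^n/S_n$, $n\geq3$. Recent positive results for other domains may be found in \cite{Edi3} and \cite{KM}.

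Our aim is to find how far the theorem on the tetrablock extends among all quotients $\Omega/G$, where $\Omega$ is a bounded symmetric domain and $G\subset\Aut(\Omega)$ is a finite group. The domain may be reducible, the order of $G$ is arbitrary, and the quotient is allowed to be singular.

We identify pairs $(\Omega,G)$ which are conjugate by a biholomorphism. The \emph{product} of pairs $(\Omega_j,G_j)$ is $(\prod\Omega_j,\prod G_j)$. For reflection groups we use the notation of Shephard and Todd (see \cite{LT}). In particular, for $p\mid m$ the group $G(m,p,2)\subset U(2)$ is the one with basic invariants $(uv)^{m/p}$ and $u^m+v^m$. Consider the following pairs:
\begin{enumerate}
\item[(a)] an irreducible $\Omega$ with the trivial group, or $\DD$ with any finite group;
\item[(b)] $L_n$, $n\geq3$, with the group generated by the change of sign of $z_1$, or $\DD^2$ with $G(k,1,2)$, $k\geq1$;
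\item[(c)] $\BB_n$, $n\geq 2$, with the group of all changes of signs of $z_1,\dots,z_k$, where $1\leq k\leq n$;
\item[(d)] $\BB_2$ with one of the nine groups $G(m,m,2)$, $3\leq m\leq8$, $G(4,2,2)$, $G(6,3,2)$, $G_{13}$;
\item[(e)] $\BB_2$ with one of the four groups $G(9,9,2)$, $G(10,10,2)$, $G_{12}$, $G_{22}$.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $\Omega$ be a bounded symmetric domain and let $G\subset\Aut(\Omega)$ be a finite group. If $(\Omega,G)$ is a product of pairs of types {\rm(a)--(d)}, then $c_{\Omega/G}=\tilde k_{\Omega/G}$. Conversely, if $c_{\Omega/G}=\tilde k_{\Omega/G}$, then $(\Omega,G)$ is a product of pairs of types {\rm(a)--(e)}.
\end{thm}

We have not been able to decide the four cases (e). They are the only gap in the classification. The quotients in (b) are the domains $\LL_n$, and those in (c) are the convex ellipsoids $\{|z_1|+\dots+|z_k|+|z_{k+1}|^2+\dots+|z_n|^2<1\}$. Hence we get

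\begin{corollary}
Assume that $\BB_2$ is not an irreducible factor of $\Omega$. Then $\Omega/G$ has the Lempert property if and only if it is biholomorphic to a product of bounded convex domains and domains $\LL_n$.
\end{corollary}

The Lempert property in the cases (a)--(c) is quoted from the papers mentioned above. What we prove is the converse and the case (d). Some quotients in (d) are convex: this is easy for $G(4,2,2)$, and for $G(4,4,2)$ one gets a convex symmetrized ellipsoid of Zapa\l owski \cite{Zap}. We make no claim about the convexity of the others. Instead, as Pflug and Zwonek \cite{PZ} did for $\GG_2$, we exhaust them by smooth $\CC$-convex domains. Their own boundaries have corners, so the results of \cite{Jac} and \cite{Edi2} do not apply to them directly.

The converse rests on the following general result, which removes singular quotients and lets us replace $G$ by smaller groups. A \emph{reflection} is a linear map of finite order whose fixed set is a hyperplane, called its \emph{mirror}.

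\begin{thm}\label{thm:gen}
Let $G$ be a finite group of linear automorphisms of a bounded symmetric domain $\Omega$ in its Harish-Chandra realization. Assume that $\Omega/G$ has the Lempert property. Then

{\rm(i)} $G$ is generated by reflections;

{\rm(ii)} if $e$ lies in the Shilov boundary of $\Omega$ and $G_e$ is its stabilizer, then $\Omega/G_e$ has the Lempert property.
\end{thm}

\section{Definitions, preliminary considerations and proof of Theorem~\ref{thm:gen}}

Our reference for invariant functions is \cite{JP}. Let $p$ be the Poincar\'e distance. For a connected complex space $X$ put
\begin{align*}
\tilde k_X(z,w)&:=\inf\{p(0,\sigma):\ f\in\OO(\DD,X),\ f(0)=z,\ f(\sigma)=w\},\\
c_X(z,w)&:=\sup\{p(F(z),F(w)):\ F\in\OO(X,\DD)\}.
\end{align*}
Then $c_X\leq\tilde k_X$. The Lempert property passes to holomorphic retracts, to products and to increasing unions of domains. A disc $f\in\OO(\DD,X)$ is a \emph{complex geodesic} if it has a \emph{left inverse}, that is, an $F\in\OO(X,\DD)$ with $F\circ f=\id_\DD$.

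We always take $\Omega\subset\CC^n$ in its Harish-Chandra realization (see \cite{Loos}). It is the unit ball of a norm $\|\cdot\|$. There is an inner product $\langle\cdot,\cdot\rangle$, with norm $|\cdot|$, which is invariant under the linear automorphisms of $\Omega$ and satisfies $|z|<1$ on $\Omega$ and $|z|=1$ on the Shilov boundary. A finite group $G\subset\Aut(\Omega)$ has a fixed point. Moving it to $0$ we may, and do, assume that $G$ is linear.

Let $q=(q_1,\dots,q_N)$ be homogeneous generators of the algebra of $G$-invariant polynomials. We identify $\CC^n/G$ with the normal variety $V:=q(\CC^n)\subset\CC^N$, and $\Omega/G$ with $X:=q(\Omega)$. Holomorphic functions on $X$ are identified with $G$-invariant ones on $\Omega$. By the Chevalley--Shephard--Todd theorem, $V$ is smooth at $0$ if and only if $G$ is generated by reflections. In that case we take $N=n$, so that $X$ is a domain, and the order of $G$ is the product of the degrees of the $q_j$.

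The function $q(z)\mapsto\|z\|$ is continuous and plurisubharmonic on $V$. So a limit of analytic discs in $X$ which meets $X$ lies in $X$. By Montel's theorem, if $X$ has the Lempert property, then any two of its points lie on a complex geodesic.

\begin{lemma}\label{lem:limit}
Assume that $X$ has the Lempert property. Let $z_j\neq w_j$ be points of $X$ tending to $0$ such that $(w_j-z_j)/|w_j-z_j|\to\xi$ in $\CC^N$. Then there is a complex geodesic $f$ with $f(0)=0$ and $f'(0)=s\xi$ for some $s>0$.
\end{lemma}

\begin{proof}
Take geodesics $f_j$, with left inverses $F_j$, such that $f_j(0)=z_j$ and $f_j(\sigma_j)=w_j$, $\sigma_j>0$. Since $c_X(q(a),q(b))\leq c_\Omega(a,b)$, we have $\sigma_j\to0$. Passing to a subsequence we get limits $f$ and $F$ with $f(0)=0$ and $F\circ f=\id_\DD$. The function $F$ extends holomorphically to a neighborhood of $0$ in $\CC^N$, so $f'(0)\neq0$. Finally, $f'(0)=\lim(w_j-z_j)/\sigma_j$.
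\end{proof}

\begin{rem}\label{rem:av}
If $X$ is a domain with the Lempert property, the lemma gives a geodesic $f$ through $0$ in any direction $\xi$. Two standard consequences will be used.

First, the set
$$I(X):=\{g'(0):g\in\OO(\DD,X),\ g(0)=0\}$$
is convex. Indeed, it is given by the inequalities $|F'(0)\xi|\leq1$, where $F\in\OO(X,\DD)$ and $F(0)=0$.

Second, let $T$ be a compact group of linear automorphisms of $X$ with $t\xi=\chi(t)\xi$ for $t\in T$. Then $f$ has a left inverse satisfying $F\circ t=\chi(t)F$. To get it, replace any left inverse $F$ by $\int_T\overline{\chi(t)}F\circ t\,dt$ and apply the Schwarz lemma.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
(i) The tangent cone $C$ of $V$ at $0$ is an algebraic cone of dimension $n$. Choose a linear map $L:\CC^N\to\CC^n$ with $C\cap\ker L=\{0\}$. If $L|_V$ were injective in no neighborhood of $0$, Lemma~\ref{lem:limit} would give a disc $f$ in $V$ with $f(0)=0$ and $0\neq f'(0)\in\ker L$. This is impossible, because $f'(0)\in C$. An injective holomorphic map from a reduced space of pure dimension $n$ to $\CC^n$ is biholomorphic onto an open set. Thus $V$ is smooth at $0$.

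(ii) We use scaling, in the spirit of the Wong--Rosay theorem. Put $H:=G_e$. For $0<t<1$ let $\phi_t$ be the geodesic symmetry of $\Omega$ which interchanges $0$ and $te$. It commutes with $H$, since $H$ fixes both points. The function
$$\Psi(z):=\Big(\sum_{g\in G}\frac1{1-\langle z,ge\rangle}\Big)^{-1}$$
is $G$-invariant and has positive real part on $\Omega$. It tends to $0$ if and only if $z$ approaches the orbit $Ge$. Recall that holomorphic functions with positive real part which tend to $0$ at one point do so locally uniformly. Applied to $1-\langle\phi_t,e\rangle$, this shows that $\phi_t\to e$ as $t\to1$.

Fix $z,w\in\Omega$, write $[\,\cdot\,]$ for classes modulo $H$, and let $c_{\Omega/H}([z],[w])=p(0,\sigma)$ with $\sigma\geq0$. Then
$$c_X\big(q(\phi_t(z)),q(\phi_t(w))\big)\leq p(0,\sigma).$$
So there are $f_t\in\OO(\DD,X)$ and $\sigma_t\in[0,\sigma]$ with $f_t(0)=q(\phi_t(z))$ and $f_t(\sigma_t)=q(\phi_t(w))$. As $\Psi(f_t(0))\to0$, the discs $f_t$ tend to $q(e)$ locally uniformly.

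Let $B$ be a ball centered at $e$ such that $gB\cap B=\varnothing$ for $g\in G\setminus H$. Then $(B\cap\Omega)/H$ is an open subset of both $X$ and $\Omega/H$. Fix $r\in(\sigma,1)$. For $t$ close to $1$ this subset contains $f_t(r\DD)$, so $f_t|_{r\DD}$ may be regarded as a disc in $\Omega/H$. Composing it with $\phi_t^{-1}$ we get $\tilde k_{\Omega/H}([z],[w])\leq p(0,\sigma/r)$. It remains to let $r\to1$.
\end{proof}

We now reduce the converse part of Theorem~\ref{thm:main} to a few cases. By (i), the group $G$ is generated by reflections. Linear automorphisms permute the irreducible factors of $\Omega$. A reflection therefore either acts on a single factor, or interchanges two discs by $(z_i,z_j)\mapsto(\omega z_j,\bar\omega z_i)$, $|\omega|=1$, and fixes the other coordinates. Grouping the discs linked by such interchanges, we write $(\Omega,G)$ as a product of pairs. Each of their quotients has the Lempert property.

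So we may assume that either $\Omega$ is irreducible, or $\Omega=\DD^n$, $n\geq2$, and the interchanges in $G$ link all the coordinates. The disc is covered by (a). The other domains are treated in Sections~\ref{sec:rank} and~\ref{sec:ball}. The direct part of the theorem is proved in Section~\ref{sec:pos}.

\section{Proof of Theorem 1 -- the case of rank at least two}\label{sec:rank}

We begin with an obstruction in the bidisc.

\begin{lemma}\label{lem:bidisc}
For $m\geq2$ the domain $\DD^2/G(m,m,2)=\{(uv,u^m+v^m):u,v\in\DD\}$ does not have the Lempert property.
\end{lemma}

\begin{proof}
Otherwise there is a geodesic $f=(x,y)$ through $0$ in the direction $(0,1)$. Apply Remark~\ref{rem:av} to the maps induced by $\diag(s,t)$, where $|s|=1$ and $s^m=t^m$. The character is $s^m$, and the only monomials in $u,v$ which transform by it are $u^m$ and $v^m$. Hence $f$ has a left inverse $\alpha(u^m+v^m)$ with $|\alpha|\leq1/2$.

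So $y(\lambda)=\lambda/\alpha$, and $|y|=2$ on $\partial\DD$. For $u,v\in\bar\DD$ the equality $|u^m+v^m|=2$ forces $u^m=v^m$. Therefore $y^2=4x^m$ almost everywhere on $\partial\DD$, and hence on $\DD$. But at $0$ the left side vanishes to order $2$, and the right side to order at least $2m$.
\end{proof}

\begin{proof}[Proof of the converse for $\Omega=\DD^n$]
Choose a spanning tree in the graph of interchanges. After rotating the coordinates, its edges act as ordinary transpositions, so $S_n\subset G$. The stabilizer of $(1,\dots,1)$ is then $S_n$. By Theorem~\ref{thm:gen}(ii) the domain $\GG_n$ has the Lempert property, and \cite{NPZ} gives $n=2$.

The diagonal reflections in $G$ generate the group of all $\diag(s,t)$ with $s^k=t^k=1$, for some $k\geq1$. Dividing by it, by means of $(u,v)\mapsto(u^k,v^k)$, we get the bidisc with a group generated by interchanges, that is, with some $G(m,m,2)$. Lemma~\ref{lem:bidisc} gives $m=1$, so $G=G(k,1,2)$.
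\end{proof}

\begin{proof}[Proof of the converse for irreducible $\Omega$ of rank at least two]
Let $G$ be non-trivial. By the theorem of Gottschling and Meschiari (\cite{Got}, \cite{Mes}; see also \cite{GZ}), the only irreducible bounded symmetric domains admitting a reflection are the balls and the Lie balls. So $\Omega=L_n$, $n\geq3$. Its linear automorphisms are $\omega A$ with $|\omega|=1$ and $A\in O(n,\mathbb R)$. An eigenvalue of $A$ of multiplicity $n-1$ is real. Thus the reflections in $G$ are real orthogonal ones, and $G\subset O(n,\mathbb R)$.

Suppose that $G$ contains two different reflections. We may assume that their mirrors meet in $W:=\{z_1=z_2=0\}$. A generic real unit vector $e\in W$ lies in the Shilov boundary, and $G_e$ fixes $W$ pointwise. Hence $G_e$ is a dihedral group of order $2m\geq4$ acting on $z_1,z_2$.

The projection $z\mapsto(z_1,z_2,0,\dots,0)$ maps $L_n$ onto $L_2\times\{0\}$, because $L_n$ is convex and invariant under changes of signs. It commutes with $G_e$. So $L_2/G_e$ is a retract of $L_n/G_e$, and it has the Lempert property by Theorem~\ref{thm:gen}(ii). In the coordinates $z_1\pm iz_2$ this retract is $\DD^2/G(m,m,2)$, contrary to Lemma~\ref{lem:bidisc}. Therefore $G$ is generated by one reflection, and the pair is of type (b).
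\end{proof}

\section{Proof of Theorem 1 -- the case of the ball}\label{sec:ball}

Here we need two obstructions.

\begin{lemma}\label{lem:deg}
Let $H\subset U(n)$ be a finite group generated by reflections and fixing a non-zero vector. If $\BB_n/H$ has the Lempert property, then all basic invariants of $H$ have degree at most two.
\end{lemma}

\begin{proof}
Write points as $(z_0,z)\in\CC\times\CC^{n-1}$, where $H$ acts on $z$ only. Take basic invariants $z_0,q_1(z),\dots,q_{n-1}(z)$ and suppose that $d:=\deg q_1\geq3$. Let $\epsilon>0$ and let $f=(f_0,\dots,f_{n-1})$ be a geodesic with $f(0)=0$ and $f'(0)=s(1,\epsilon,0,\dots,0)$, $s>0$.

Remark~\ref{rem:av}, applied to $(z_0,z)\mapsto(t^dz_0,tz)$, $|t|=1$, gives a left inverse $F=\alpha z_0+P(z)$ with $P$ homogeneous of degree $d$. Clearly $|\alpha|\leq1$ and $|P(z)|\leq|z|^d$. From $(F\circ f)'(0)=1$ and the Cauchy estimates on $\BB_n/H$ we get $s\geq1/(1+C\epsilon)$, with $C$ independent of $\epsilon$.

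At a point of $\bar\BB_n$ where $|F|=1$ we have
$$1\leq\sqrt{1-|z|^2}+|z|^3\leq1-\tfrac12|z|^2+|z|^3,$$
so $z=0$ or $|z|\geq1/2$. Since $f_1\not\equiv0$, its boundary values are non-zero almost everywhere. Hence $|f_0|\leq\sqrt3/2$ almost everywhere on $\partial\DD$, and $s\leq\sqrt3/2$. For small $\epsilon$ this is a contradiction.
\end{proof}

\begin{lemma}\label{lem:ind}
The domain $X=\BB_2/G(jm,m,2)$ does not have the Lempert property if $j=1$ and $m\geq11$, or if $j=2$ and $m\geq4$.
\end{lemma}

\begin{proof}
We show that $I(X)$ is not convex. Here $q=((uv)^j,u^{jm}+v^{jm})$. For $1/2<A<1$ put
$$B:=1-A,\qquad x_A:=(AB)^{j/2},\qquad y_A:=A^{jm/2}.$$
The disc defined by
$$\lambda=\mu^{jm}\longmapsto q(\sqrt A\,\mu,\sqrt B\,\mu^{m-1})=(x_A\lambda,\ y_A\lambda+B^{jm/2}\lambda^{m-1})$$
shows that $(x_A,y_A)\in I(X)$.

Let $(x,y)$ be any disc in $X$ with $x(0)=y(0)=0$. Let $R(\lambda)$ be the largest modulus of a root of
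$$Z^2-\lambda^{-1}y(\lambda)Z+\lambda^{-2}x(\lambda)^m.$$
Then $\log R$ is subharmonic and $R(0)=|y'(0)|$. If $(x(\lambda),y(\lambda))=q(u,v)$ with $|u|\geq|v|$, then $|\lambda|R(\lambda)=|u|^{jm}$. The inequality between weighted means gives
$$|x(\lambda)|^{B/j}\,\big(|\lambda|R(\lambda)\big)^{(A-B)/(jm)}=|u|^A|v|^B\leq A^{A/2}B^{B/2}.$$
By the maximum principle,
$$|x'(0)|^{B/j}|y'(0)|^{(A-B)/(jm)}\leq A^{A/2}B^{B/2}=x_A^{B/j}y_A^{(A-B)/(jm)}.$$
So $y_A$ is the largest real $y$ with $(x_A,y)\in I(X)$.

If $I(X)$ is convex, then $y_A$ is a concave function of $x_A$. Since $x_A$ decreases with $A$, the quantity
$$-\frac{dy_A}{dx_A}=\frac{mA^{j(m-1)/2}B^{1-j/2}}{A-B}$$
is then non-increasing in $A$. This means that
$$\frac{j(m-1)}{2A}\leq\frac{1-j/2}{B}+\frac2{A-B}.$$
For $j=1$ the choice $A=3/4$ gives $m\leq10$. For $j=2$ we let $A\to1$ and get $m\leq3$.
\end{proof}

\begin{proof}[Proof of the converse for $\Omega=\BB_n$, $n\geq2$]
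Let $W\neq\{0\}$ be a subspace of codimension $k$. The stabilizer $H$ of a generic unit vector of $W$ consists of the elements of $G$ fixing $W$ pointwise. By Theorem~\ref{thm:gen}, $\BB_n/H$ has the Lempert property and $H$ is generated by reflections. At least $n-k$ of its basic invariants are linear, so Lemma~\ref{lem:deg} gives $|H|\leq2^k$. Taking for $W$ a mirror, we see that all reflections in $G$ have order two.

If $n\geq3$, we may also take for $W$ the intersection of two mirrors. Groups of order at most four are abelian, so all reflections in $G$ commute. Their mirrors then have mutually orthogonal normals, and the pair is of type (a) or (c).

Let $n=2$. A reducible $G$ again gives (a) or (c). By the Shephard--Todd classification \cite{LT}, the irreducible groups whose reflections all have order two are $G(m,m,2)$ with $m\geq3$, $G(2m,m,2)$ with $m\geq2$, $G_{12}$, $G_{13}$ and $G_{22}$. (The group $G(2,1,2)$ is conjugate to $G(4,4,2)$.) Lemma~\ref{lem:ind} leaves only those in (d) and (e).
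\end{proof}

\section{The quotients of type (d) have the Lempert property}\label{sec:pos}

In this section we complete the proof of Theorem~\ref{thm:main}. Let $G\subset U(2)$ be a reflection group whose reflections all have order two. Define $\rho$ on $\CC^2$ by $\rho(q(z)):=|z|^2$, so that $X=\BB_2/G=\{\rho<1\}$. The function $\rho$ is smooth off the images of the mirrors.

We say that the \emph{Hessian condition} holds at a $C^2$ boundary point of a domain if the real Hessian of a defining function is non-negative on the complex tangent space there. A bounded domain in $\CC^2$ with $C^2$ boundary which satisfies this condition everywhere is $\CC$-convex (see \cite[Section 2.5]{APS}). By Jacquet's theorem \cite{Jac} it has the Lempert property. The next lemma shows that the corners of $X$ can be rounded off.

\begin{lemma}\label{lem:round}
If the Hessian condition holds at all points of $\partial X$ off the images of the mirrors, then $X$ is an increasing union of bounded $\CC$-convex domains with $C^2$ boundaries. In particular, $X$ has the Lempert property.
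\end{lemma}

\begin{proof}
Summing over the mirrors $M$, put
$$\rho_\epsilon(q(z)):=|z|^2+\frac\epsilon3\sum_M\Big(1-\frac{\dist(z,M)^2}\epsilon\Big)_+^3,\qquad X_\epsilon:=\{\rho_\epsilon<1\}.$$
These sets increase to $X$ as $\epsilon\downarrow0$. Let $\epsilon$ be small. Near the unit sphere at most one term of the sum is non-zero. Choose unitary coordinates in which the corresponding mirror is $\{v=0\}$. Then $(u,w):=(u,v^2)$ are local holomorphic coordinates on the quotient, and
$$\rho=|u|^2+|w|,\qquad \rho_\epsilon=|u|^2+\chi(|w|),\qquad\chi(t):=t+\tfrac\epsilon3(1-t/\epsilon)_+^3.$$
For $t\leq\epsilon$ we have $\chi(t)=\epsilon/3+t^2/\epsilon-t^3/(3\epsilon^2)$, so $\rho_\epsilon$ is of class $C^2$ there. Near the sphere $\rho_\epsilon\circ q$ has positive radial derivative. Thus $X_\epsilon$ is a domain with $C^2$ boundary. By the assumption and by continuity, it suffices to check the Hessian condition at its boundary points $(u,te^{i\theta})$ with $0<t<\epsilon$.

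Put $s:=\chi'(t)\in(0,1)$. Then
\begin{equation}\label{eq:chi}
0\leq\chi(t)-t\leq1-s=(1-t/\epsilon)^2\leq\tfrac\epsilon2\chi''(t),\qquad s/t\geq1/\epsilon.
\end{equation}
Up to a positive factor, complex tangent vectors are $\xi=(-s\zeta/(2\bar u),e^{i\theta}\zeta)$ with $|\zeta|=1$. In the coordinates $(u,w)$, an affine line of $\CC^2\supset X$ with velocity $\xi$ has acceleration $\Gamma(\xi,\xi)$, where $\Gamma$ is holomorphic in $(u,w)$. The second derivative of $\rho_\epsilon$ along this line equals
\begin{equation}\label{eq:hess}
\chi''(t)(\re\zeta)^2+\frac st(\im\zeta)^2+\Phi(u,s),
\end{equation}
where $\Phi(u,s):=2|\xi_1|^2+2\re\partial\rho_\epsilon(\Gamma(\xi,\xi))$. As a function of $u,s,t,\theta,\zeta$, the term $\Phi$ is smooth and does not depend on $\epsilon$. By compactness it is uniformly bounded and uniformly Lipschitz.

If $(\im\zeta)^2\geq1/2$, then \eqref{eq:hess} is positive for small $\epsilon$, by \eqref{eq:chi}. Otherwise let $u'$ be the positive multiple of $u$ with $|u'|^2=1-t$. Then $|u-u'|\leq1-s$. The Hessian condition for $X$ at $(u',te^{i\theta})$ reads
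$$(\im\zeta)^2/t+\Phi(u',1)\geq0.$$
Hence \eqref{eq:hess} is at least
$$\tfrac12\chi''(t)+\Phi(u,s)-s\Phi(u',1)\geq(1/\epsilon-C)(1-s),$$
with $C$ independent of $\epsilon$. This is non-negative for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for the pairs {\rm(d)}]
Let $z=(u,v)$ be a unit vector off the mirrors. Choose constants $c_1,c_2$ so that $H:=c_1q_1+c_2q_2$ has gradient $(\bar u,\bar v)$ at $z$. Lift a real affine line through $q(z)$ to a curve through $z$ with velocity $\xi$. Along this curve $H$ is affine, so the second derivative of $|\cdot|^2$ at $z$ is $2|\xi|^2-2\re H''(z)(\xi,\xi)$. The Hessian condition at $q(z)$ is therefore equivalent to
\begin{equation}\label{eq:cond}
|H''(z)(\xi,\xi)|\leq1\quad\text{for }\xi=(-\bar v,\bar u).
\end{equation}

For $G=G(jm,m,2)$ and $q=((uv)^j,u^{jm}+v^{jm})$ write $A:=|u|^2$, $B:=|v|^2$, $U:=u^{jm}$, $V:=v^{jm}$. Then
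$$jc_1(uv)^j=\frac{BU-AV}{U-V},\qquad jmc_2=\frac{A-B}{U-V}.$$
By symmetry and continuity we may assume that $0<r:=B/A\leq1$. We write $V/U=r^{jm/2}e^{i\theta}$. Condition \eqref{eq:cond} says that $S:=(uv)^2(U-V)H''(z)(\xi,\xi)$ satisfies $|S|\leq AB(A+B)|U-V|$.

\emph{Step 1: $G(m,m,2)$, $3\leq m\leq8$.} Here
$$S=UB^2\big((m-3)A-(m-1)B\big)+VA^2\big((m-1)A-(m-3)B\big).$$
So we have to show that
$$\big|r\big(m-3-(m-1)r\big)+r^{m/2-1}e^{i\theta}\big(m-1-(m-3)r\big)\big|\leq(1+r)\,|1-r^{m/2}e^{i\theta}|.$$
The squares of both sides are affine in $\cos\theta$, so it suffices to take $e^{i\theta}=\pm1$. Put $r=e^{-4\tau}$, $\tau\geq0$, and divide by $2r^{(m+2)/4}$. The two inequalities become
\begin{equation}\label{eq:hyp}
\big|(m-3)\phi((m-2)\tau)-(m-1)\phi((m-6)\tau)\big|\leq\phi((m+2)\tau)+\phi((m-2)\tau),
\end{equation}
with $\phi=\sinh$ and $\phi=\cosh$. Equivalently, the odd and the even parts of the series $\sum a_k\tau^k/k!$ and $\sum b_k\tau^k/k!$ have to be non-negative, where
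\begin{align*}
a_k&:=(m+2)^k+(m-1)(m-6)^k-(m-4)(m-2)^k,\\
b_k&:=(m+2)^k+(m-2)^{k+1}-(m-1)(m-6)^k.
\end{align*}
We have $b_k\geq0$ for all $k$. For $m\geq4$ this follows from $|m-6|\leq m-2$, and for $m=3$ it says that $5^k+1\geq2(-3)^k$. For $m=3,\dots,8$ the numbers $a_k$ are, respectively,
\begin{gather*}
5^k+2(-3)^k+1,\qquad6^k+3(-2)^k,\qquad7^k+4(-1)^k-3^k,\\
8^k+5\cdot0^k-2\cdot4^k,\qquad9^k+6-3\cdot5^k,\qquad10^k+7\cdot2^k-4\cdot6^k.
\end{gather*}
The only negative one is $a_2=-16$ for $m=8$. In that case the even part is at least $4-8\tau^2+205\tau^4>0$. So Lemma~\ref{lem:round} applies.

\emph{Step 2: $G(6,3,2)$.} Here $S=UB(A^2+AB-4B^2)+VA(4A^2-AB-B^2)$, and we need
$$\big|1+r-4r^2+r^2e^{i\theta}(4-r-r^2)\big|\leq(1+r)\,|1-r^3e^{i\theta}|.$$
Again it suffices to take $e^{i\theta}=\pm1$. For $e^{i\theta}=1$ there is equality. For $e^{i\theta}=-1$ the inequality reads $|Q-8r^2|\leq Q$ with $Q:=(1+r)(1+r^3)$. It holds because $Q\geq4r^2$.

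\emph{Step 3: $G(4,2,2)$.} The polynomials
$$x_1:=(u^2+v^2)^2,\qquad x_2:=-(u^2-v^2)^2,\qquad x_3:=-4u^2v^2$$
span the same space as the basic invariants. They satisfy $\sum x_i=0$ and $\sum|x_i|=2(|u|^2+|v|^2)^2$. So the quotient is the convex domain $\{x:\sum x_i=0,\ \sum|x_i|<2\}$.

\emph{Step 4: $G_{13}$.} The basic invariants are $u^8+14u^4v^4+v^8$ and $u^2v^2(u^4-v^4)^2$. They are constant multiples of $\sum x_i^2$ and $\sum x_i^3$. We check the Hessian condition directly for the level sets of $\sum|x_i|=2\rho^2$. The condition is not affected by multiplying $x$ by a non-zero complex number.

Off the mirrors the $x_i$ are distinct and non-zero. By continuity we may assume that they do not lie on one real line through $0$. Put $\eta_i:=\bar x_i/|x_i|$ and normalize $x$ so that $\eta_1\eta_2\eta_3=1$. Since $\sum|x_i|\eta_i=0$, the triangle with vertices $\eta_i$ is acute. Its orthocenter $\sigma:=\sum\eta_i$ thus satisfies $w:=|\sigma|<1$.

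Below $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. From $\sum x_i=\sum\eta_i^2x_i=0$ we get $x_i=\kappa(\eta_j^2-\eta_k^2)$ for some $\kappa\neq0$. Complex tangent vectors correspond to $x_i'=\zeta\xi_i$, where $\xi_i:=\eta_j-\eta_k$ and $\zeta\in\CC$.

Let $P$ be the polynomial of degree at most two with $P(x_i)=\eta_i$. Along an affine line in the quotient the first three power sums of the $x_i$ are affine. Hence $\sum(\eta_ix_i''+P'(x_i)x_i'^2)=0$. It follows that the second derivative of $\sum|x_i|$ is $\Lambda|\zeta|^2-\re(\Theta\zeta^2)$, where
$$\Lambda:=\sum\frac{|\xi_i|^2}{2|x_i|},\qquad\Theta:=\sum\frac{\eta_i^2\xi_i^2}{2|x_i|}+\sum P'(x_i)\xi_i^2.$$
We must show that $|\Theta|\leq\Lambda$. Using $|x_i|=\eta_ix_i$, $\bar\xi_i=-\eta_i\xi_i$ and $\prod(\eta_j+\eta_k)=w^2-1$, we find
$$\Lambda=-\frac1{2\kappa}\sum\frac{\eta_j-\eta_k}{\eta_j+\eta_k}=-\frac{\xi_1\xi_2\xi_3}{2\kappa(1-w^2)},\qquad\sum\frac{\eta_i^2\xi_i^2}{2|x_i|}=-\sigma\Lambda.$$
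The divided differences $d_i:=\xi_i/(x_j-x_k)$ of $P$ satisfy $P'(x_i)=d_j+d_k-d_i$. Put $\nu:=\sum\eta_i^2=\sigma^2-2\bar\sigma$. Since $\sum\xi_i=0$, we get
$$\sum P'(x_i)\xi_i^2=-2\xi_1\xi_2\xi_3\sum\frac1{x_j-x_k}=4\Lambda(1-w^2)\sum\frac1{\nu-3\eta_i^2}.$$
The $\eta_i^2$ are the roots of $Z^3-\nu Z^2+\bar\nu Z-1$. Evaluating the logarithmic derivative of this polynomial at $\nu/3$, we obtain $\Theta=-\Lambda K$, where
$$K:=\sigma+\frac{12(1-w^2)(3\bar\nu-\nu^2)}{\Delta},\qquad\Delta:=27-9|\nu|^2+2\nu^3.$$
Here $\Delta\neq0$ because the $x_i$ are distinct. In terms of $\sigma$,
\begin{align*}
3\bar\nu-\nu^2&=-\bar\sigma^2-\sigma^4-(6-4w^2)\sigma,\\
\Delta&=27-36w^2+15w^4+(18-12w^2)\sigma^3+2\bar\sigma^3+2\sigma^6.
\end{align*}
Put $\delta:=w^3+\re\sigma^3\geq0$. Multiplying out gives
$$\frac{|\Delta|^2(1-|K|^2)}{1-w^2}=224\delta^3+E_2\delta^2+E_1\delta+E_0,$$
where
\begin{align*}
E_2&=648+288w^2-672w^3-264w^4,\\
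E_1&=48w^2(1-w)^2(36+45w+34w^2+11w^3),\\
E_0&=(1-w)^4(3+w)^2(9-2w^2)(9+30w+31w^2+4w^3-2w^4).
\end{align*}
All three are non-negative for $0\leq w\leq1$. Thus $|K|\leq1$, and Lemma~\ref{lem:round} finishes the proof.
\end{proof}

\begin{rem}
For $m=9$ and $m=10$ we have $a_1=0$ and $a_3<0$, so \eqref{eq:hyp} fails for $\phi=\sinh$ and small $\tau>0$. The Hessian condition is thus false for these two groups, while Lemma~\ref{lem:ind} begins only at $m=11$. Deciding them requires a different argument.
\end{rem}

\end{document}
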